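\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Involutions with finite centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short elementary proof is given of a theorem of Hempel and Palac\'in: a periodic or pseudo-finite group with an involutory automorphism fixing at most $n$ elements, definable in the second case, has a characteristic definable subgroup whose index and derived subgroup are bounded in terms of $n$. The bounds are explicit and the defining formula depends only on $n$. Shunkov's theorem on local finiteness is proved along the way.
\end{abstract}

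\maketitle

\section{Introduction}

An involutory automorphism with few fixed points forces a finite group to be nearly abelian. With no non-trivial fixed point the group is abelian, as Burnside observed, and Brauer and Fowler \cite{BF} bounded the order of a simple group in terms of the centralizer of an involution. Shunkov \cite{Shunkov} proved that a periodic group containing an involution with a finite centralizer is locally finite; shorter and more general treatments are due to Belyaev \cite{Bel} and Sozutov \cite{Soz}. Building on Shunkov's theorem and on work of Fong, Hartley and Meixner \cite{HarMei} found in such a group a nilpotent subgroup of class at most two and of bounded index.

Hempel and Palac\'in showed that a pseudo-finite group with a definable involutory automorphism having finitely many fixed points is finite-by-abelian-by-finite \cite[Proposition 2.14]{HP}. From this they deduced their main theorem \cite[Theorem 2.15]{HP}: if an involutory automorphism of a periodic group $G$ fixes at most $n$ elements, then $G$ has a characteristic definable subgroup $H$ such that $|G/H|$ and $|H'|$ are bounded in terms of $n$. Their argument combines an induction on $n$, several ultraproducts, Shunkov's theorem and B.~H.~Neumann's theorem on groups with bounded conjugacy classes. A quicker route to the bounds can be assembled from the literature. After reducing to finite groups by Shunkov's theorem, one quotes Mann \cite{Mann}, or else bounds the commuting probability from below \cite{Bors,GR} and applies a theorem of P.~M.~Neumann \cite{PNeu}, which again rests on the theorem about bounded classes.

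The proof given here quotes none of these theorems. Its only outside ingredient is the lemma that a group is not a finite union of cosets of subgroups of infinite index, and for finite and pseudo-finite groups not even this is needed. The simplification comes from applying the class equation to the coset of the involution (Lemma \ref{LemClass}), which we do twice. In Section $2$ it lets us factor out a maximal locally finite normal subgroup in one step, after which Shunkov's theorem is a short covering argument. In Section $3$ it shows that the products $uu^\alpha$, where $\alpha$ is the automorphism and $u$ has few conjugates, take boundedly many values. Modulo these values $\alpha$ acts on $H$ by inversion, and this replaces both the induction and the theorem about bounded classes. The result is Theorem \ref{ThmMain}, with index at most $n$ and a defining formula depending only on $n$, a uniformity left open in \cite{HP}. Being first-order, it passes at once to pseudo-finite groups in Section $4$.

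The other ideas are borrowed. Lemma \ref{LemTrans} is the basic observation of Brauer and Fowler, and the count of overlapping translates in Lemma \ref{LemPigeon} appears for finite groups in Bors \cite[Section 2]{Bors}. Generating a subgroup by the elements with few conjugates, with a bound on the length of words, is as in P.~M.~Neumann's proof; see also \cite{Eber}. The combination of dihedral subgroups with the covering lemma is Belyaev's. We know his argument through \cite[Lemma 2.3]{HP}, and claim no priority for the way it is shortened here.

Throughout, an automorphism $\alpha$ is \emph{involutory} if $\alpha^2=1$, periodic groups may be finite, and \emph{definable} refers to the pure language of groups, with parameters unless stated otherwise.

\section{Involutions in periodic groups}

In this section and the next, $\alpha$ is an involutory automorphism of a group $G$, and $C=C_G(\alpha)$ has at most $n$ elements. We compute in $G\rtimes\langle\alpha\rangle$, where $\alpha$ is given order two even if it acts trivially. We write $x^y=y^{-1}xy$, and conjugacy means conjugacy under $G$ unless another group is named. The class $J=\alpha^G$ consists of involutions and lies in the coset $G\alpha$.

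We need two classical facts. The first is due to B.~H.~Neumann \cite{Neu}.

\begin{fact}\label{FactCover}
If a group is the union of finitely many right cosets of subgroups, then one of these subgroups has finite index.
\end{fact}

The second is Dicman's Lemma \cite[14.5.7]{Rob}. We recall its proof for the sake of the bound.

\begin{fact}\label{FactDic}
A set $S=\{s_1,\dots,s_r\}$ which is closed under conjugation, and whose elements have order at most $e$, generates a normal subgroup of order at most $e^r$.
\end{fact}
\begin{proof}
Write an element of $\langle S\rangle$ as the lexicographically first among the shortest words in $s_1,\dots,s_r$ that represent it. As $s_as_b=s_bs_a^{s_b}$, the indices never decrease. So the word has the form $s_1^{k_1}\cdots s_r^{k_r}$.
\end{proof}

Each of the next two lemmata will be used once in this section and once in the next.

\begin{lemma}\label{LemTrans}
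If $g,h\in G$ and $y\in Jg\cap Jh$, then $Jg\cap Jh\subseteq C_G(gh^{-1})\,y$.
\end{lemma}
\begin{proof}
Write $y=jg=j'h$ with $j,j'\in J$. Then $j$ inverts $gh^{-1}=jj'$, so
$$(gh^{-1})^y=(hg^{-1})^g=g^{-1}h.$$
The right-hand side does not depend on $y$. Hence $y'y^{-1}$, an element of $G$, centralizes $gh^{-1}$ for every $y'\in Jg\cap Jh$.
\end{proof}

\begin{lemma}\label{LemClass}
Let $R$ be a locally finite $\alpha$-invariant subgroup of $G$, and let $k\ge1$ be an integer. The elements $y\in R\alpha$ with $|C_R(y)|\le k$ fall into at most $k$ classes under conjugation by $R$.
\end{lemma}
\begin{proof}
Any $k+1$ such elements lie in $F\alpha$ for some finite $\alpha$-invariant subgroup $F$ of $R$. Each has at least $|F|/k$ conjugates under $F$, all in $F\alpha$. Since $|F\alpha|=|F|$, two of them are conjugate under $F$.
\end{proof}

We can now prove Shunkov's theorem. A reader interested only in finite or pseudo-finite groups may skip it.

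\begin{prop}\label{PropLF}
If $G$ is periodic, then it is locally finite.
\end{prop}
\begin{proof}
By Zorn's Lemma, choose $R$ maximal among the locally finite $\alpha$-invariant normal subgroups of $G$. If an element $\bar x$ of $G/R$ has finitely many conjugates, then the conjugates of $\bar x$ and $\bar x^\alpha$ generate a finite group $M/R$ by Fact \ref{FactDic}. The group $M$ is locally finite, because finite index subgroups of finitely generated groups are finitely generated. Thus $M=R$ and $\bar x=1$.

Moreover, $C_{G/R}(\alpha)$ is finite. Indeed, if $\alpha$ fixes $gR$, then $\alpha^g=g^{-1}g^\alpha\alpha$ lies in $R\alpha$ and $|C_R(\alpha^g)|\le n$. By Lemma \ref{LemClass} there are $g_1,\dots,g_n\in G$ such that every such $\alpha^g$ is conjugate under $R$ to some $\alpha^{g_l}$, that is, $g\in Cg_lR$.

Replacing $G$ by $G/R$, we may therefore assume that $C$ is finite and that every non-trivial element has a centralizer of infinite index. We must show that $G=1$. Call a subset of $G\alpha$ \emph{thin} if it is covered by finitely many sets $C_G(x)y$ with $1\ne x\in G$ and $y\in G\alpha$. Finite unions of thin sets are thin, and so are their right translates by elements of $G$. By Fact \ref{FactCover}, the coset $G\alpha$ is not thin.

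We claim that $G\alpha\setminus JC$ is thin. Given $y\in G\alpha$, put $t=\alpha\alpha^y$, an element of $G$ inverted by both $\alpha$ and $\alpha^y$. If $t$ has odd order, write $t=w^4$ with $w\in\langle t\rangle$. Then $j=\alpha^w=\alpha w^2$ lies in $J$ and $\alpha^j=\alpha w^4=\alpha^y$, so $y\in Cj\subseteq CJ=JC$. If $t$ has even order, the involution $z$ of $\langle t\rangle$ commutes with $\alpha$ and $\alpha^y$, so both $z$ and $c=yzy^{-1}$ are non-trivial elements of $C$. There are finitely many such pairs $(c,z)$, and for each of them the solutions $y\in G\alpha$ of $c^y=z$ form one coset of $C_G(c)$. This proves the claim.

If $G\neq1$, then $G$ is infinite and we may pick $x\in G\setminus C$. We have
$$
G\alpha=(G\alpha\setminus JC)\ \cup\ (G\alpha\setminus JC)x\ \cup\bigcup_{c,c'\in C}(Jc\cap Jc'x).
$$
Since $c\ne c'x$, each intersection on the right is thin by Lemma \ref{LemTrans}. Hence $G\alpha$ is thin, a contradiction.
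\end{proof}

\section{The existence of a finite-by-abelian subgroup}

Let $B$ be the set of elements of $G$ with at most $n^3$ conjugates. It contains $1$, and it is closed under inverses and under all automorphisms of $G$. It is also defined by a parameter-free formula depending only on $n$. We write $B^k$ for the set of products of $k$ elements of $B$.

\begin{lemma}\label{LemPigeon}
If $G$ is locally finite and $g_0,\dots,g_n\in G$, then $g_kg_l^{-1}\in B$ for some $k<l$.
\end{lemma}
\begin{proof}
Suppose not, and for each $k<l$ choose $n^3+1$ elements that conjugate $g_kg_l^{-1}$ to distinct elements. These and the $g_k$ lie in a finite $\alpha$-invariant subgroup, so we may assume that $G$ is finite. Then $|J|\ge |G|/n$, while $|Jg_k\cap Jg_l|<|G|/n^3$ for $k<l$ by Lemma \ref{LemTrans}. Therefore
$$
|G|=|G\alpha|\ \ge\ \sum_k|Jg_k|-\sum_{k<l}|Jg_k\cap Jg_l|\ >\ \frac{n+1}{n}\,|G|-\binom{n+1}{2}\frac{|G|}{n^3}\ \ge\ |G|,
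$$
which is absurd.
\end{proof}

We come to the main theorem. Set $f(n)=n^{7n^{19}}$.

\begin{theorem}\label{ThmMain}
Let $G$ be a periodic group with an involutory automorphism $\alpha$ such that $|C_G(\alpha)|\le n$, and let $H$ be the characteristic subgroup generated by the set $B$ of elements with at most $n^3$ conjugates.
\begin{enumerate}
\item The index of $H$ is at most $n$, and $H=B^{2n-1}$. In particular, $H$ is defined by a parameter-free formula depending only on $n$.
\item There is an $\alpha$-invariant normal subgroup $N$ of $G$, contained in $H$ and of order at most $f(n)$, such that $\alpha$ inverts every element of $H/N$. In particular, $H'\le N$ and so $|H'|\le f(n)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The group $G$ is locally finite by Proposition \ref{PropLF}.

(1) By Lemma \ref{LemPigeon}, no $n+1$ elements lie in distinct cosets of $H$. Given $b_1,\dots,b_{2n}\in B$, apply the same lemma to $g_k=b_{2k+1}\cdots b_{2n}$, where $g_n=1$. Some segment $b_{2k+1}\cdots b_{2l}$ with $k<l$ then lies in $B$, so the product $b_1\cdots b_{2n}$ can be shortened. Hence $B^{2n}=B^{2n-1}$, and this set is $H$.

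(2) Let $u\in B^2$, so that $C_G(u)$ has index at most $n^6$. As $C_G(u\alpha)\cap C_G(u)\le C$, we get
$$|C_G(u\alpha)|\le n^7.$$
By Lemma \ref{LemClass}, the elements $u\alpha$ with $u\in B^2$ fall into at most $n^7$ conjugacy classes, and hence so do their squares $(u\alpha)^2=uu^\alpha$. Each square belongs to $B^4$, so it has at most $n^{12}$ conjugates. It also belongs to $C_G(u\alpha)$, so it has order at most $n^7$. Thus the conjugates of all these squares form an $\alpha$-invariant subset of $H$ with at most $n^{19}$ elements. By Fact \ref{FactDic} they generate a normal subgroup $N$ of order at most $f(n)$.

Modulo $N$, the automorphism $\alpha$ inverts every element of $B^2$, a set which contains $B$. So for $x,y\in B$ we have
$$x^{-1}y^{-1}\equiv x^\alpha y^\alpha=(xy)^\alpha\equiv y^{-1}x^{-1}\pmod N.$$
Hence $H/N$ is abelian, and $\alpha$ inverts it because it inverts its generators.
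\end{proof}

\begin{remark}
The subgroup $C_H(H')$ is characteristic, nilpotent of class at most two and of index at most $n\cdot f(n)!$. This is the theorem of Hartley and Meixner, again with a parameter-free definition depending only on $n$.
\end{remark}

Belyaev and Sesekin proved that $G/[G,\alpha]$ and $[G,\alpha]'$ are finite; see \cite[Fact 2.8]{HP}. In \cite[Corollary 2.17]{HP} the order of $[G,\alpha]'$ is bounded in terms of $n$ and the exponent of $G$. The exponent turns out to be irrelevant.

\begin{cor}
Under the hypotheses of Theorem \ref{ThmMain}, the subgroup $K=[G,\alpha]$ has index at most $n$, and $|K'|\le n^{n^2}f(n)$.
\end{cor}
\begin{proof}
Since $g^{-1}g^\alpha=\alpha^g\alpha$, the group $K$ is generated by the products of two elements of $J$. Any $g_0,\dots,g_n\in G$ lie in a finite $\alpha$-invariant subgroup $F$. The $n+1$ subsets $\alpha^Fg_k$ of $F\alpha$ have size at least $|F|/n$, so two of them meet, and $g_kg_l^{-1}\in K$ for some $k<l$. This bounds the index.

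Every element of $J$ inverts $H/N$, so $K$ centralizes $H/N$, and the center of $KN/N$ has index at most $n$. Thus $KN/N$ contains at most $n^2$ commutators. Each has order at most $n$, by Schur's theorem that the exponent of the derived subgroup divides the index of the center \cite[10.1.4]{Rob}. Fact \ref{FactDic} now gives $|K'N/N|\le n^{n^2}$.
\end{proof}

\section{Pseudo-periodic groups}

An infinite group is \emph{pseudo-finite}, respectively \emph{pseudo-periodic}, if it is elementarily equivalent to an ultraproduct of finite, respectively periodic, groups. By \L o\'s's Theorem, such a group satisfies every sentence that holds in all periodic groups. We thus recover \cite[Theorem 2.18]{HP}.

\begin{theorem}\label{ThmPseudo}
The conclusions of Theorem \ref{ThmMain} hold for any pseudo-periodic group $G$ with a definable involutory automorphism $\alpha$ such that $|C_G(\alpha)|\le n$. In particular, $G$ is finite-by-abelian-by-finite.
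\end{theorem}
\begin{proof}
Let $\varphi(x,y,\bar a)$ define the graph of $\alpha$, and consider the following statement. For all $\bar z$, if $\varphi(x,y,\bar z)$ defines an involutory automorphism $\beta$ with at most $n$ fixed points, then $B^{2n-1}$ is a subgroup of index at most $n$, and some set of at most $f(n)$ of its elements is a $\beta$-invariant normal subgroup of the whole group containing $uu^\beta$ for all $u\in B^{2n-1}$. This is a first-order sentence. It holds in all periodic groups by Theorem \ref{ThmMain}, and therefore in $G$.
\end{proof}

Finally, we obtain \cite[Corollary 2.19]{HP} and, taking for $\alpha$ the conjugation by an involution, \cite[Proposition 2.14]{HP}.

\begin{cor}
Let $G$ be as in Theorem \ref{ThmMain} or Theorem \ref{ThmPseudo}. Then $G$ has a definable normal subgroup $L$ of index at most $n\cdot f(n)!$ with $L'\le C_G(\alpha)$.
\end{cor}
\begin{proof}
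Take $L=C_H(N)$, which is definable, normal and $\alpha$-invariant, and has index at most $n\cdot f(n)!$. The subgroup $L\cap N$ is central in $L$, and it contains $L'$ as well as $uu^\alpha$ for every $u\in L$. Hence $L$ has class at most two, and for $u,v\in L$ we get
$$[u,v]^\alpha=[u^\alpha,v^\alpha]=[u^{-1},v^{-1}]=[u,v].\qedhere$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bel} V.~V. Belyaev, \emph{Groups with almost regular involution}, Algebra i Logika \textbf{26} (1987), no.~5, 531--535.

\bibitem{Bors} A. Bors, \emph{A note on finite groups with an automorphism inverting or squaring a non-negligible fraction of elements}, arXiv:1606.00635.

\bibitem{BF} R. Brauer and K.~A. Fowler, \emph{On groups of even order}, Ann. of Math. (2) \textbf{62} (1955), 565--583.

\bibitem{Eber} S. Eberhard, \emph{Commuting probabilities of finite groups}, Bull. London Math. Soc. \textbf{47} (2015), 796--808.

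\bibitem{GR} R.~M. Guralnick and G.~R. Robinson, \emph{Variants of some of the Brauer--Fowler theorems}, arXiv:1807.00965.

\bibitem{HarMei} B. Hartley and T. Meixner, \emph{Periodic groups in which the centralizer of an involution has bounded order}, J. Algebra \textbf{64} (1980), 285--291.

\bibitem{HP} N. Hempel and D. Palac\'in, \emph{Centralizers in pseudo-finite groups}, arXiv:1702.08173.

\bibitem{Mann} A. Mann, \emph{Finite groups containing many involutions}, Proc. Amer. Math. Soc. \textbf{122} (1994), 383--385.

\bibitem{Neu} B.~H. Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. \textbf{29} (1954), 236--248.

\bibitem{PNeu} P.~M. Neumann, \emph{Two combinatorial problems in group theory}, Bull. London Math. Soc. \textbf{21} (1989), 456--458.

\bibitem{Rob} D.~J.~S. Robinson, \emph{A Course in the Theory of Groups}, 2nd ed., Graduate Texts in Mathematics 80, Springer, 1996.

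\bibitem{Shunkov} V.~P. Shunkov, \emph{Periodic groups with an almost regular involution}, Algebra i Logika \textbf{11} (1972), no.~4, 470--493.

\bibitem{Soz} A.~I. Sozutov, \emph{Groups with an almost regular involution}, Algebra and Logic \textbf{46} (2007), 195--199.

\end{thebibliography}

\end{document}
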